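# A short proof of the large-time asymptotics for the fractional heat equation and the extension problem on manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Papageorgiou proved that on a manifold of non-negative Ricci curvature, solutions of the fractional heat equation and of the Caffarelli–Silvestre extension problem with $L^1$ data behave for large time like the mass times the fundamental solution. We give a one-page proof of this theorem, including its extension to all manifolds with Li–Yau bounds. The proof uses no regularity estimate for the heat kernel, no pointwise estimate for the subordinator, and no approximation of the data.

## 1. The theorem and earlier proofs

Let $X$ be a complete, connected, non-compact Riemannian manifold with distance $d$, measure $\mu$ and heat kernel $h_u(x,y)$. Put $V(x,r)=\mu(B(x,r))$. If $\mathrm{Ric}\ge0$, Li and Yau [LY] proved that there are positive constants such that, for all $x,y\in X$ and $u>0$,

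$$
\frac{c_1}{V(x,\sqrt u)}\,e^{-C_1d(x,y)^2/u}\le h_u(x,y)\le\frac{C_2}{V(x,\sqrt u)}\,e^{-c_2d(x,y)^2/u}.\tag{LY}
$$

As in [P], we consider two fundamental solutions $\psi_t$, each with an exponent $\gamma$.

* For the extension problem $\Delta v+\frac{1-2\sigma}{t}\partial_tv+\partial_t^2v=0$ with $0<\sigma<1$, put $\gamma=1$ and (see [ST])
$$
\psi_t(x,y)=\frac{t^{2\sigma}}{4^\sigma\Gamma(\sigma)}\int_0^\infty h_u(x,y)\,e^{-t^2/(4u)}\frac{du}{u^{1+\sigma}}.
$$

* For the fractional heat equation $\partial_tv+(-\Delta)^{\alpha/2}v=0$ with $0<\alpha<2$, put $\gamma=\alpha$ and
$$
\psi_t(x,y)=\int_0^\infty h_u(x,y)\,\eta_t(u)\,du.
$$
Here $\eta_t$ is the probability density with Laplace transform $e^{-t\lambda^{\alpha/2}}$; see [Y, IX.11].

**Theorem** ([P, Theorem 1 and Corollary 3]). *Suppose that $\mathrm{Ric}\ge0$, or more generally that (LY) holds. Let $\psi_t$ be either kernel, $x_0\in X$, $f\in L^1(X)$ and $M=\int f\,d\mu$. Set*

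$$
E_t(x)=\int_X\psi_t(x,y)f(y)\,d\mu(y)-M\psi_t(x,x_0).
$$

*Then, as $t\to\infty$,*

$$
\|E_t\|_1\to0\qquad\text{and}\qquad\sup_{x\in X}V(x,t^{1/\gamma})\,|E_t(x)|\to0.
$$

**Earlier work.** Vázquez [V] treated the fractional heat equation on $\mathbb R^n$. Grigor'yan, Papageorgiou and Zhang [GPZ] proved the analogous theorem for the heat equation under (LY). They use a Hölder estimate for $h_u$ with Gaussian decay, integrate it over annuli, and pass from compactly supported to general data by approximation.

The proof in [P] is the only proof of the Theorem that I know in the literature. It establishes two-sided estimates for two families of subordination integrals, using sharp bounds on $\eta_t$. It combines these with the Hölder estimate to compare $\psi_t(x,y)$ with $\psi_t(x,x_0)$ pointwise, and then approximates the data.

For the Dunkl Laplacian, Mukherjee [M] recently deduced the fractional result from the heat result by subordination. His proof uses a Lipschitz estimate for the heat kernel, approximation of the data, and a pointwise bound on $\eta_t$. Applying such a transfer to [GPZ] would shorten [P], but would still rest on the whole proof in [GPZ]. Total variation estimates for subordinate Brownian motion on $\mathbb R^n$ were obtained from the Brownian case in [BSW].

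**What is new.** The contribution is the proof, which has three steps.

1. The near-diagonal lower bound shows that the heat flow eventually removes a fixed fraction $c$ of the $L^1$ norm of any function with integral zero. The limiting norm $L$ therefore satisfies $L\le(1-c)L$, and so vanishes.
2. The semigroup law bounds the weighted supremum by the $L^1$ norm at half the time.
3. One application of dominated convergence gives both limits for both kernels.

Steps 1 and 2 replace the proof in [GPZ], together with the Hölder estimate on which it depends. Step 3 replaces the kernel estimates of [P]. No result of [P], [GPZ] or [M] is used.

Step 1 adapts two classical ideas: Doeblin's minorization argument, and the self-improvement behind zero–two laws [D]. Nash and Fabes–Stroock [FS] used lower bounds in a related way to prove Hölder continuity. Here their localization and iteration over scales are unnecessary, because we can let the ball exhaust $X$.

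Sections 2 and 3 contain the entire proof. Section 4 is optional and recovers the rates and the second theorem of [P].

## 2. Preliminaries

By linearity we may take $f$ real. For a finite signed measure $m$, let $\|m\|_1$ be its total variation and put

$$
H_um(x)=\int_Xh_u(x,y)\,dm(y).
$$

We identify $g\in L^1$ with $g\,d\mu$. On every manifold, $h_u$ is non-negative and symmetric with integral at most $1$ in each variable, and $H_{u+v}=H_uH_v$. In particular $\|H_um\|_1\le\|m\|_1$.

### The heat kernel

We use only three consequences of (LY). There are constants $c,C,q>0$ such that, for all $u,r,s>0$,

$$
\int_Xh_u(x,y)\,d\mu(x)=1\qquad(y\in X),\tag{1}
$$

$$
h_u(x,y)\ge\frac{c}{V(x_0,\sqrt u)}\qquad\big(x,y\in B(x_0,\sqrt u)\big),\tag{2}
$$

$$
V(x,r)\,h_{r^2s}(x,y)\le C(1+s^{-q})\qquad(x,y\in X).\tag{3}
$$

To check them, integrate the lower bound in (LY) over $y\in B(x,2\sqrt u)$. This gives the doubling property $V(x,2r)\le4^qV(x,r)$ for some $q>0$.

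* Doubling implies polynomial volume growth. So (1) follows from the standard volume test: a complete connected manifold with $V(x_0,r)\le e^{Cr^2}$ for large $r$ is stochastically complete [G, Theorem 11.8].
* For (2), use the lower bound with $d(x,y)\le2\sqrt u$ and $V(x,\sqrt u)\le V(x_0,2\sqrt u)\le4^qV(x_0,\sqrt u)$.
* For (3), drop the exponential in the upper bound and use $V(x,r)\le4^q(1+s^{-q})V(x,r\sqrt s)$.

### The two fundamental solutions

Put $r=t^{1/\gamma}$. Both kernels have the form

$$
\psi_t(x,y)=\int_0^\infty h_{r^2s}(x,y)\,w(s)\,ds,\tag{4}
$$

where $w$ is a probability density, independent of $t$, with

$$
\int_0^\infty s^{-b}\,w(s)\,ds<\infty\qquad\text{for all }b>0.\tag{5}
$$

For the extension problem, substitute $u=t^2s$. This gives $w(s)=e^{-1/(4s)}s^{-1-\sigma}/(4^\sigma\Gamma(\sigma))$. The integral in (5) equals $4^b\Gamma(\sigma+b)/\Gamma(\sigma)$ for every $b\ge0$.

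For the fractional heat equation, $\eta_t(u)=r^{-2}\eta_1(u/r^2)$, since both sides have the same Laplace transform. So (4) holds with $w=\eta_1$. By Tonelli's theorem,

$$
\Gamma(b)\int_0^\infty s^{-b}w(s)\,ds
=\int_0^\infty\!\!\int_0^\infty\lambda^{b-1}e^{-\lambda s}w(s)\,ds\,d\lambda
=\int_0^\infty\lambda^{b-1}e^{-\lambda^{\alpha/2}}\,d\lambda<\infty .
$$

## 3. Proof of the Theorem

Put

$$
m=f\,d\mu-M\delta_{x_0},\qquad a(u)=\|H_um\|_1 .
$$

Then $m(X)=0$. The function $a$ is non-increasing and bounded by $\|m\|_1$. Let $L$ be its limit at infinity.

**Step 1: $L=0$.** Let $g\in L^1$ have integral zero, and write $B=B(x_0,\sqrt u)$. By (2) and (1), the kernel

$$
k(x,y)=h_u(x,y)-c\,\frac{\mathbf 1_B(x)\mathbf 1_B(y)}{\mu(B)}
$$

is non-negative and satisfies $\int k(x,y)\,d\mu(x)=1-c\mathbf 1_B(y)$. Since

$$
H_ug(x)=\int_Xk(x,y)g(y)\,d\mu(y)+c\,\frac{\mathbf 1_B(x)}{\mu(B)}\int_Bg\,d\mu,
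$$

we obtain

$$
\|H_ug\|_1\le\|g\|_1-c\int_B|g|\,d\mu+c\,\Big|\int_Bg\,d\mu\Big| .
$$

As $u\to\infty$, the balls $B$ exhaust $X$, so the right side tends to $(1-c)\|g\|_1$.

Apply this to $g=H_vm$ with $v>0$ fixed. This function has integral zero by (1), and $\|H_ug\|_1=a(u+v)$. Hence $L\le(1-c)a(v)$. Letting $v\to\infty$ gives $L\le(1-c)L$, so $L=0$.

**Step 2: a pointwise bound.** Write $H_{r^2s}m=H_{r^2s/2}(H_{r^2s/2}m)$ and apply (3) to the outer kernel. For every $x\in X$,

$$
V(x,r)\,|H_{r^2s}m(x)|\le2^qC\,(1+s^{-q})\,a(r^2s/2).
$$

**Step 3: averaging in $s$.** By (4),

$$
E_t(x)=\int_X\psi_t(x,y)\,dm(y)=\int_0^\infty H_{r^2s}m(x)\,w(s)\,ds.
$$

Fubini's theorem applies at every $x$ by (3) and (5). Step 2 and the inequality $a(r^2s)\le a(r^2s/2)$ now give

$$
\|E_t\|_1+\sup_{x}V(x,r)|E_t(x)|\le C'\int_0^\infty a(r^2s/2)\,(1+s^{-q})\,w(s)\,ds.\tag{6}
$$

As $t\to\infty$ we have $r\to\infty$, so by Step 1 the integrand tends to $0$ for each $s>0$. It is bounded by $\|m\|_1(1+s^{-q})w(s)$, which is integrable by (5). Dominated convergence finishes the proof. ∎

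**Remarks.** The $L^p$ statement in [P] follows at once. For $1<p<\infty$,

$$
\big\|V(\cdot,r)^{1-1/p}E_t\big\|_p^p\le\|V(\cdot,r)E_t\|_\infty^{p-1}\,\|E_t\|_1\to0 .
$$

The proof is unchanged if $f\,d\mu$ is replaced by a finite signed measure. Likewise, $w(s)\,ds$ may be any probability measure on $(0,\infty)$ that integrates $s^{-q}$. The point mass at $1$ gives the heat equation theorem of [GPZ] under (LY).

## 4. Complements

Nothing in this section is needed for the Theorem.

### 4.1. Rates

By (5) and (6), a bound $a(u)\le Au^{-\theta/2}$ for all $u>0$ implies that both errors in the Theorem are $O(t^{-\theta/\gamma})$.

Such a bound follows if we also use the Hölder estimate, as [P] does. That estimate [S, Theorem 5.4.12] says that under (LY) there is $\theta\in(0,1]$ such that

$$
|h_u(x,y)-h_u(x,x_0)|\le C\Big(\frac{d(y,x_0)}{\sqrt u}\Big)^{\theta}\,\frac{e^{-c_3d(x,x_0)^2/u}}{V(x,\sqrt u)}\qquad\text{when }d(y,x_0)\le\sqrt u .
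$$

By (LY) and doubling, the last fraction is at most a constant times $h_{\kappa u}(x,x_0)$, where $\kappa=\max(1,C_1/c_3)$. Hence

$$
\|h_u(\cdot,y)-h_u(\cdot,x_0)\|_1\le C\big(d(y,x_0)/\sqrt u\big)^\theta .
$$

This also holds for $d(y,x_0)>\sqrt u$, because the left side is at most $2$. Therefore

$$
a(u)\le Cu^{-\theta/2}\int_X d(y,x_0)^\theta|f(y)|\,d\mu(y).
$$

So the rate $O(t^{-\theta/\gamma})$, proved in [P] for compactly supported data, holds whenever this moment is finite.

### 4.2. Symmetric spaces

Theorem 2 of [P] concerns the Poisson semigroup on a rank one symmetric space of non-compact type. It states that $L^1$ convergence fails in general but holds for radial data. See [P2, NRS] for related results in arbitrary rank.

Both assertions follow, for all $\sigma$ and $\alpha$, from the criterion below. Criteria of this type are classical in the theory of Markov processes [D, CW], and the argument is that of the mean ergodic theorem.

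**Proposition.** *Assume (1) instead of (LY), and let $f\in L^1$. Then $\|E_t\|_1\to0$ if and only if $\int\varphi f\,d\mu=M\varphi(x_0)$ for every bounded harmonic function $\varphi$.*

*Proof.* Put $K_r=\int_0^\infty H_{r^2s}\,w(s)\,ds$, so that $E_t=K_rm$ with $m$ as in Section 3. The stated condition reads $\int\varphi\,dm=0$.

Under (1), bounded solutions of the heat equation are determined by their initial values [G, Theorem 8.18]. Thus $H_u\varphi=\varphi$ for every bounded harmonic $\varphi$, and

$$
\int\varphi\,H_um\,d\mu=\int\varphi\,dm\qquad(u>0).\tag{7}
$$

Hence $\int\varphi E_t\,d\mu=\int\varphi\,dm$ for all $t$, which proves necessity.

For sufficiency, let $Z$ be the space of finite signed measures $n$ with $\|K_rn\|_1\to0$ as $r\to\infty$. It is closed, since each $K_r$ is a contraction. Extend $w$ by zero to $\mathbb R$. For every finite signed measure $n$ and every $u>0$,

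$$
\|K_r(n-H_un)\|_1\le\|n\|_1\int_{\mathbb R}|w(s)-w(s-u/r^2)|\,ds\to0,
$$

by continuity of translation in $L^1(\mathbb R)$. So $n-H_un\in Z$.

Suppose that $\varphi\in L^\infty$ annihilates $Z\cap L^1$. Taking $n\in L^1$ above shows that $\varphi=H_u\varphi$ almost everywhere, for each $u$. The smooth solution $H_u\varphi$ of the heat equation is then independent of $u$, so $\varphi$ has a bounded harmonic representative. By (7) and the hypothesis, $\varphi$ annihilates $H_1m$. The Hahn–Banach theorem gives $H_1m\in Z$. Therefore $m=(m-H_1m)+H_1m\in Z$. ∎

A rank one symmetric space of non-compact type has exponential volume growth, so it satisfies (1). It carries non-constant bounded harmonic functions, namely Poisson integrals of non-constant continuous boundary functions [H]. For such a $\varphi$, some $f\in C_c(X)$ has $\int(\varphi-\varphi(x_0))f\,d\mu\ne0$, and convergence fails for this $f$.

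Now let $f$ be radial about $x_0$, and let $\varphi$ be bounded and harmonic. Averaging $\varphi$ over the isometries fixing $x_0$ does not change $\int\varphi f\,d\mu$. The average is radial and harmonic, so by the maximum principle it equals the constant $\varphi(x_0)$. The criterion is satisfied, and convergence holds.
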